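\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\T{\mathcal{T}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\LL{\mathbb{L}}

\begin{document}

\title[The classical limit and upper bounds]
{Quantum cluster algebras of punctured surfaces: the classical limit and upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiss, Leclerc and Schr\"oer raised the question whether a quantum cluster algebra always specializes at $q=1$ to the corresponding cluster algebra. We show that it does not: for every closed surface of positive genus with at least two punctures, and for every quantization, the specialization is not even commutative. We also prove that these quantum cluster algebras coincide with their upper bounds over $\mathbb{Q}(q^{1/2})$, although the classical ones do not.
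\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra $\A$, in the sense of Fomin and Zelevinsky \cite{FZ}, is generated by the cluster variables that mutations produce from one seed. It lies in the upper bound $\U$ of Berenstein, Fomin and Zelevinsky \cite{BFZ}, an intersection of finitely many Laurent polynomial rings. For extended exchange matrices of full rank, Berenstein and Zelevinsky \cite{BZ} defined noncommutative analogues $\A_q\subseteq\U_q$. Quantum cluster variables become the classical ones at $q^{1/2}=1$, so there is a surjection
\[
\eta\colon \A_q/(q^{1/2}-1)\A_q\longrightarrow\A .
\]
To say that $\A_q$ is a flat deformation of $\A$ is to say that $\eta$ is injective.

Geiss, Leclerc and Schr\"oer \cite{GLS} pointed out that injectivity had been assumed in the literature without proof. They proved it when $\A_q=\U_q$, and also when $\A=\U$ and $\A$ has a grading with finite-dimensional components. Davison and Mandel took up the question in \cite[Section 1.3]{DM}. For skew-symmetric matrices, their Theorem 1.6 gives injectivity whenever $\A$ equals the middle cluster algebra, in particular whenever $\A=\U$. To our knowledge the general case has remained open.

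Fomin, Shapiro and Thurston \cite{FST,FT} attached cluster algebras to marked surfaces. Muller \cite{Mu} proved $\A_q=\U_q$ for unpunctured surfaces with at least two marked points, and Mandel and Qin \cite{MQ} described the quantum theta functions of surfaces with punctures. For closed surfaces of positive genus, Moon and Wong \cite{MW} showed that $\A\neq\U$ over $\ZZ$ when there are no frozen variables. They exploit the fact that notching an arc multiplies it by a horocycle length, and so do we.

We use a divisibility criterion that appears in the work of Bai, Chen, Ding and Xu \cite{BCDX} on generalized quantum cluster algebras, which builds on \cite{BFZ,BZ,GY}. There, membership in an upper bound is expressed as divisibility by $q$-shifted exchange polynomials, and the proofs turn on the coprimality of such polynomials. Our Lemma \ref{ideal} similarly uses two shifts of the \emph{same} polynomial, which are coprime for generic $q$ and equal at $q=1$. By computing a Poisson bracket, we answer the question in the negative. For a closed surface of positive genus with at least two punctures, the source of $\eta$ is noncommutative, whatever the frozen variables and the quantization (Theorem \ref{main}). There are also graded examples, not confined to surfaces, in which $\A_q$ and $\A$ have different Hilbert series (Proposition \ref{graded}). We then identify the algebra that is really being deformed: for all closed surfaces with at least two punctures, $\A_q=\U_q$ once the elements $q^k-1$ are inverted (Theorem \ref{upper}).

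Section 2 fixes the notation and recalls the divisibility criterion. Section 3 proves that $\eta$ need not be injective. Section 4 compares $\A_q$ with its upper bound, using the theta bases of \cite{DM,MQ}.

\section{Quantum cluster algebras of marked surfaces}

Let $K$ be a field of characteristic zero, $v=q^{1/2}$ and $R=K[v^{\pm1}]$. We write $[c]_+$ for the entrywise positive part of a vector $c$.

\begin{definition}
Let $\widetilde B=(b_{ij})$ be an $m\times n$ integer matrix with columns $b^1,\dots,b^n$, and let $\Lambda$ be a skew-symmetric integral form on $\ZZ^m$. They form a \emph{compatible pair} if there are positive integers $d_k$ such that
\begin{equation}\label{comp}
\Lambda(b^k,c)=d_kc_k\qquad(1\le k\le n,\ c\in\ZZ^m).
\end{equation}
\end{definition}

The first $n$ entries of $c$ are its \emph{mutable part}, and $c$ is \emph{frozen} if they vanish. The quantum torus $\T$ has an $R$-basis $X(c)$, $c\in\ZZ^m$, with $X(c)X(c')=v^{\Lambda(c,c')}X(c+c')$. Put $X_k=X(e_k)$. Mutation in direction $k\le n$ produces a new quantum seed \cite{BZ}, in which $X_k$ is replaced by
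\[
X_k'=X(m_k)+X(m_k+b^k),\qquad m_k=[-b^k]_+-e_k .
\]

\begin{definition}
The \emph{quantum cluster algebra} $\A_q$ is generated over $R$ by all quantum cluster variables, the frozen variables $X_{n+1},\dots,X_m$, and the inverses of a chosen set of frozen variables. The \emph{upper bound} $\U_q$ is the intersection of $\T$ with the quantum tori of the $n$ adjacent seeds.
\end{definition}

By \cite[Theorem 5.1]{BZ}, $\U_q$ is independent of the seed and contains $\A_q$. We denote the classical algebras by $\A\subseteq\U\subseteq\LL=K[x_1^{\pm1},\dots,x_m^{\pm1}]$. Setting $v=1$ gives a map $\pi\colon\T\to\LL$ with $\pi(\A_q)=\A$, which induces $\eta$. The formula
\begin{equation}\label{bracket}
\{\pi(F),\pi(G)\}=\pi\Big(\frac{FG-GF}{v-v^{-1}}\Big)
\end{equation}
defines the Poisson bracket of Gekhtman, Shapiro and Vainshtein \cite{GSV} on $\LL$.

The next lemma is the divisibility criterion. See \cite[Lemma 5.5]{BZ}, or \cite[Lemma 4.1 and the proof of Proposition 4.2]{BCDX}.

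\begin{lemma}\label{div}
Let $Y\in\U_q$, $k\le n$ and $s>0$. The part of $Y$ of degree $-s$ in $X_k$ equals $(X_k')^sC$ for some $C\in\T$ not involving $X_k$.
\end{lemma}

In particular, if $c$ is an exponent of $Y$ with $c_k<0$, then $Y$ has a second exponent on the line $c+\ZZ b^k$.

A \emph{marked surface} $(S,M)$ is a compact connected oriented surface $S$ with a finite set $M$ meeting every boundary component. The interior points of $M$ are the \emph{punctures}. We always assume that there are $p\ge2$ of them, and that $p\ge4$ if $S$ is a sphere. A \emph{triangulation} means an ideal triangulation without self-folded triangles.

Let $B(\Delta)$ be the signed adjacency matrix of a triangulation $\Delta$, with one frozen row for each boundary segment. Let $\LL_\Delta$ be the Laurent ring in its variables, and let $\A_\Delta\subseteq\LL_\Delta$ be its cluster algebra, with no frozen variable inverted. A corner of a triangle between the sides $i,j$ and opposite to the side $k$ has the \emph{corner term} $x_k/(x_ix_j)$. For a puncture $P$, let $h_P$ be the sum of the corner terms at $P$. We grade $\LL_\Delta$ by $\ZZ^M$, giving an edge from $P$ to $Q$ the degree $e_P+e_Q$. Then $h_P$ has degree $-2e_P$.

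\begin{theorem}[\cite{FST}, {\cite[Chapter 8]{FT}}]\label{FT}
\begin{enumerate}
\item The cluster variables of $\A_\Delta$ are indexed by the tagged arcs. Each end of a tagged arc is plain or notched. Only ends at punctures can be notched, and two ends at the same point have the same tag.
\item The variable of a plain arc from $P$ to $Q$ has degree $e_P+e_Q$. Notching an end at $P$ multiplies it by $h_P$.
\item Every triangulation $\Delta'$ gives a seed with matrix $B(\Delta')$. So does the result of notching all ends of $\Delta'$ at any set of punctures.
\end{enumerate}
\end{theorem}

\begin{definition}
A compatible pair $(\Lambda,\widetilde B)$ is \emph{of type $(S,M)$} if $\widetilde B$ is obtained from some $B(\Delta)$ by appending frozen rows.
\end{definition}

Such pairs exist, since we can append an identity matrix. After mutations, $\Delta$ may be taken to be any triangulation. Let $\varphi\colon\LL\to\LL_\Delta$ send the appended variables to $1$. It maps the cluster variable of a tagged arc to the cluster variable of the same tagged arc.

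\section{The classical limit}

The goal of this section is the following theorem. For closed surfaces, its condition on boundary segments is empty.

\begin{theorem}\label{main}
Let $(\Lambda,\widetilde B)$ be of type $(S,M)$, where $S$ is neither a sphere nor a disc. Assume that the variables of the boundary segments are not inverted. Then there are two cluster variables whose Poisson bracket is not in $\A$. Consequently $\A_q/(v-1)\A_q$ is noncommutative, and $\eta$ is not injective.
\end{theorem}

The proof rests on three lemmas. The first compares the two orders of multiplication by $X_k'$.

\begin{lemma}\label{shift}
Let $k\ne l$ be mutable indices with $b_{kl}=0$, and let $y\in\pi(\U_q)$. Let $y_s$ be the part of $y$ of degree $(s,-1)$ in $(x_k,x_l)$. Then the part of $\{x_k',y\}$ of degree $(s-1,-1)$ is congruent to
\[
s\,d_k\,x^{m_k+b^k}y_s \quad\text{modulo}\quad x_k'x_l'\,\LL .
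\]
\end{lemma}

\begin{proof}
Let $c_k=s$ and $\lambda=\Lambda(m_k,c)$. By \eqref{comp},
\begin{align*}
X_k'X(c)&=v^{\lambda}\big(X(m_k+c)+v^{sd_k}X(m_k+b^k+c)\big),\\
X(c)X_k'&=v^{-\lambda}\big(X(m_k+c)+v^{-sd_k}X(m_k+b^k+c)\big).
\end{align*}
The two products contain opposite shifts of the exchange binomial. Subtracting them gives
\begin{equation}\label{one}
\{x_k',x^c\}=\lambda\,x_k'x^c+s\,d_k\,x^{m_k+b^k}x^c .
\end{equation}
Since $b_{kl}=0$, the variable $x_l'$ does not involve $x_k$, and $x_k'$ does not involve $x_l$. In particular $\Lambda(m_k,b^l)=0$, so \eqref{one} shows that $\{x_k',x_l'\}$ is a scalar multiple of $x_k'x_l'$.

By Lemma \ref{div}, $y_s=x_l'C$ with $C\in\LL$ of degree $s$ in $x_k$. The required part of the bracket is
\[
\{x_k',y_s\}=\{x_k',x_l'\}\,C+x_l'\,\{x_k',C\}.
\]
Now apply \eqref{one} to the monomials of $C$.
\end{proof}

We next choose a triangulation. Let $O,P_1,\dots,P_{p-1}$ be the punctures, and forget all of them except $O$. As $S$ is neither a sphere nor a disc, there is an arc $w$ from $O$ to itself that is not contractible in $S$. Extend it to an ideal triangulation $\Delta_0$. No triangle of $\Delta_0$ is self-folded, because the only puncture carries both ends of $w$.

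Replace $w$ by parallel copies $w_0,\dots,w_{p-1}$. Put $P_i$ in the digon between $w_{i-1}$ and $w_i$, and join it to the two vertices of this digon by arcs $\alpha_i,\beta_i$. This gives a triangulation $\Delta$ of $(S,M)$. Label $\alpha_1,\beta_1,w_0,w_1$ by $1,2,3,4$, and set $\sigma=x_3+x_4$. Then $b_{12}=0$ and
\begin{equation}\label{twins}
\varphi(x_1')=\sigma/x_1,\qquad \varphi(x_2')=\sigma/x_2 .
\end{equation}
Let $J\subseteq\LL_\Delta$ be the ideal generated by $h_O,h_{P_1},\dots,h_{P_{p-1}}$.

\begin{lemma}\label{proper}
The ideal $J$ is proper, contains $\sigma$, and has generators that do not involve $x_1$ or $x_2$.
\end{lemma}

\begin{proof}
Put $\sigma_i=x_{w_{i-1}}+x_{w_i}$. Then
\begin{equation}\label{h}
h_{P_i}=\frac{\sigma_i}{x_{\alpha_i}x_{\beta_i}},\qquad
h_O=H+\sum_{i=1}^{p-1}\Big(\frac{x_{\alpha_i}}{x_{\beta_i}}+\frac{x_{\beta_i}}{x_{\alpha_i}}\Big)\frac{\sigma_i}{x_{w_{i-1}}x_{w_i}},
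\end{equation}
where $H$ collects the corners at $O$ outside the digons. So $J=(\sigma_1,\dots,\sigma_{p-1},H)$.

The quotient of $\LL_\Delta$ by the $\sigma_i$ is a Laurent ring, in which $x_{w_i}=(-1)^ix_w$. It remains to see that the image of $H$ is not a unit. This image is the sum of the corner terms of $\Delta_0$ at $O$, with signs that depend only on the triangle.

A corner term determines the three sides of its triangle, and also which of them is opposite. If no two triangles of $\Delta_0$ have the same three sides, the terms are therefore distinct monomials, and there are at least two of them. Otherwise these two triangles make up all of $S$, and all six corners are at $O$. In that case the image of $H$ is zero or has three terms.
\end{proof}

\begin{lemma}\label{zero}
The degree zero part of $\A_\Delta$ is contained in $K+J^2$.
\end{lemma}

\begin{proof}
By Theorem \ref{FT}, a plain end at $P$ contributes $e_P$ to the degree, and a notched end contributes $-e_P$. Consider a product of $r\ge1$ generators that has degree zero. Exactly $r$ of its $2r$ ends are notched. Plain arcs lie in $\LL_\Delta$, so the product lies in $J^r$. No single generator has degree zero, because two ends at the same point have the same tag. Hence $r\ge2$.
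\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $y\in\A$ be the cluster variable of the arc $1$ notched at $O$, and suppose that $\{x_1',y\}\in\A$. Then $\varphi(\{x_1',y\})\in\A_\Delta$. Let $Z$ be the part of this element that has degree zero in $\ZZ^M$ and degree $(1,-1)$ in $(x_1,x_2)$. The algebra $\A_\Delta$ is $\ZZ^M$-graded, and $J^2$ is homogeneous in $x_1$ and $x_2$ by Lemma \ref{proper}. Thus Lemma \ref{zero} gives $Z\in J^2$.

We have $\varphi(y)=x_1h_O$. By \eqref{h}, its part of degree $(2,-1)$ in $(x_1,x_2)$ is $x_1^2\sigma/(x_2x_3x_4)$. Also $\varphi(x^{m_1+b^1})=x_j/x_1$, where $j$ is $3$ or $4$. Lemma \ref{shift} and \eqref{twins} now give
\[
Z\equiv 2d_1\,\frac{x_1x_j}{x_2x_3x_4}\,\sigma \pmod{\sigma^2\LL_\Delta}.
\]
Here we used that the right side has degree zero in $\ZZ^M$ and that $\sigma$ is homogeneous. Since $\sigma^2\in J^2$, it follows that $\sigma\in J^2$. But $\partial/\partial x_3$ maps $J^2$ into $J$ and sends $\sigma$ to $1$. This contradicts Lemma \ref{proper}.

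Finally, if $\A_q/(v-1)\A_q$ were commutative, all commutators in $\A_q$ would lie in $(v-1)\A_q$. By \eqref{bracket}, $\A$ would then be closed under the bracket.
\end{proof}

\begin{example}
For the torus with two punctures the construction gives, up to sign,
\[
B=\begin{pmatrix}
0&0&-1&1&0&0\\
0&0&1&-1&0&0\\
1&-1&0&0&1&-1\\
-1&1&0&0&1&-1\\
0&0&-1&-1&0&2\\
0&0&1&1&-2&0
\end{pmatrix}.
\]
We may take $\widetilde B=\left(\begin{smallmatrix}B\\ I\end{smallmatrix}\right)$ and $\Lambda=\left(\begin{smallmatrix}0&-I\\ I&-B\end{smallmatrix}\right)$. Here
\[
h_O=\frac{x_3+x_4}{x_3x_4}\Big(\frac{x_1}{x_2}+\frac{x_2}{x_1}+\frac{x_5}{x_6}+\frac{x_6}{x_5}+\frac{x_3x_4}{x_5x_6}\Big)
\]
and $J=(x_3+x_4)$. So $\eta$ fails to be injective in rank six with principal coefficients.
\end{example}

\begin{remark}
Changing the integral form of $\A_q$ cannot repair this failure. Any flat deformation of $\A$ over $R$ in which the initial variables quasi-commute according to $\Lambda$ would make $\A$ closed under the bracket \eqref{bracket}.
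\end{remark}

The next result shows that the hypothesis $\A=\U$ cannot be removed from the graded theorem \cite[Theorem 1.1]{GLS}.

\begin{proposition}\label{graded}
Let $B$ be a skew-symmetrizable $n\times n$ matrix having a principal submatrix $B(\Delta)$, where $S$ is closed of positive genus. Let $\widetilde B$ consist of the blocks $B$, $I_n$, $-I_n$, let $\Lambda$ be compatible with it, and invert no frozen variable. Then $\A$ and $\A_q$ have compatible $\NN$-gradings with
\[
\dim_K\A_j\le\dim_{K(v)}K(v)\otimes_R(\A_q)_j<\infty
\]
for all $j$, and the first inequality is strict for some $j$.
\end{proposition}

\begin{proof}
A grading of $\T$ that vanishes on the columns of $\widetilde B$ makes all cluster variables homogeneous. For $k\le n$, one such grading is $f_k(c)=c_{n+k}+c_{2n+k}$. Another is
\[
\deg X_k=1,\quad \deg X_{n+k}=N-\sum_{i\le n}[b_{ik}]_+,\quad \deg X_{2n+k}=N-\sum_{i\le n}[-b_{ik}]_+,
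\]
where $N$ is so large that all frozen variables have degree at least $2$.

Let $Y$ be a quantum cluster variable. Its frozen exponents are nonnegative \cite[Theorem 2.15]{GY}, so its exponents of $X_{n+k}$ lie between $0$ and $f_k(Y)$. In a nonzero multiple of $(X_k')^s$, the highest and lowest exponents of $X_{n+k}$ differ by at least $s$. By Lemma \ref{div}, every exponent $c$ of $Y$ therefore satisfies $c_k\ge-f_k(c)$.

Hence all exponents occurring in $\A_q$ lie in the monoid generated by the vectors $e_k$, $e_{n+k}-e_k$ and $e_{2n+k}-e_k$, which have positive degree. So $(\A_q)_j$ is a free $R$-module of finite rank. Its rank is the dimension of the degree $j$ part of the source of $\eta$. It remains to show that $\eta$ is not injective.

Let $E$ be the set of mutable indices outside $\Delta$. Let $\A^0$ be the part of $\A$ on which $f_k=0$ for all $k\in E$. A cluster variable $y\in\A^0$ has no $x_k$, $k\in E$, in its denominator. We use three results of Cao and Li \cite{CL}:
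\begin{itemize}
\item a cluster variable without $x_k$ in its denominator shares a cluster with $x_k$;
\item cluster variables that share clusters pairwise lie in a single cluster;
\item the seeds containing given cluster variables form a connected subgraph of the exchange graph.
\end{itemize}
They show that $y$ belongs to a seed reached without mutating in $E$. So $\A^0$ is the cluster algebra obtained by freezing $E$, which is of type $(S,M)$. The bracket respects the gradings, so Theorem \ref{main} shows that $\A$ is not closed under it. As before, $\eta$ is not injective.
\end{proof}

\section{Upper bounds}

In this section $S$ is closed of genus $g$, the pair $(\Lambda,\widetilde B)$ is of type $(S,M)$, and all frozen variables are inverted. As $B(\Delta)$ is skew-symmetric and connected, all $d_k$ equal one integer $d$. Put $t=v^d$ and $[2]=t+t^{-1}$. Let $\PP$ be the group generated by $v$ and the frozen variables. The \emph{bar involution} inverts $v$ and fixes each $X(c)$. On $\U_q$ it does not depend on the seed \cite[Section 6]{BZ}.

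A \emph{curve} is a simple closed curve in $S\setminus M$ that does not bound a disc with fewer than two punctures. We call it \emph{essential} if it does not bound any disc in $S$. We need the following known results.

\begin{enumerate}
\item[(a)] $\U_q$ has an $R$-basis of quantum theta functions. It is independent of the seed, contains the cluster monomials, and is stable under frozen monomials up to powers of $v$. Theta functions are bar-invariant, and the exponents of each one differ by combinations of the $b^k$. Their Laurent coefficients and structure constants lie in $\NN[v^{\pm1}]$. This is \cite[Theorems 1.1 and 1.2]{DM}. The hypotheses there hold by \cite[Proposition 0.14]{GHKK}, because our surfaces have maximal green sequences \cite{Mi}.

\item[(b)] Up to factors in $\PP$, the theta functions are the quantum tagged bracelets. Thus each curve $\gamma$ has a theta function $\vartheta(\gamma)$, and every theta function is a product of pairwise quasi-commuting cluster variables and Chebyshev polynomials in suitably normalized $\vartheta(\gamma)$. The images of the tagged bracelets under $\varphi\pi$ are linearly independent \cite[Theorems 1.1 and 1.3]{MQ}.

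\item[(c)] The tagged arcs and the elements $x_\gamma=\varphi\pi(\vartheta(\gamma))$ satisfy the puncture relation of \cite{RY}. That is, $h_P$ times a diagram with two ends at $P$ is the sum of the two diagrams obtained by joining these ends on either side of $P$. A small circle has the value $2$ if it surrounds a puncture, and $-2$ otherwise.
\end{enumerate}

\begin{lemma}\label{lift}
Let $F$ be a product of cluster variables, and let $\varphi\pi(F)=\sum n_i\,\varphi\pi(\vartheta_i)$, where the $\vartheta_i$ are distinct tagged bracelets. Then $F=\sum u_i\vartheta_i$, where $u_i$ is a sum of $n_i$ elements of $\PP$.
\end{lemma}

\begin{proof}
By (a), $F$ is a combination of tagged bracelets whose coefficients are sums of elements of $\PP$. Apply $\varphi\pi$ and use (b).
\end{proof}

The classical form of the next lemma was observed for spheres in \cite{MW}.

\begin{lemma}\label{disc}
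If a curve $\gamma$ bounds a disc in $S$, then $\vartheta(\gamma)\in\A_q$.
\end{lemma}

\begin{proof}
We use induction on the number $r\ge2$ of punctures in the disc. Join two of them, $O$ and $P$, by arcs $\alpha,\beta$ in the disc that bound a digon containing the other $r-2$. If $r=2$, take $\alpha=\beta$. The product $x_\alpha\cdot x_\beta h_Oh_P$ of two cluster variables is computed by (c). It equals $x_\gamma+2$ if $r=2$. If $r>2$, it equals $x_\gamma$ plus three terms, each of which is $2$ or a curve around fewer punctures. Now apply Lemma \ref{lift}.
\end{proof}

For essential curves we need an exact normalization. Let $R'$ be obtained from $K[v^{\pm1/4}]$ by inverting $q^k-1$ for all $k\ge1$. We work in the quantum torus over $R'$ in which frozen exponents may be half-integers. Let $\PP'$ be generated by $v^{1/4}$ and the frozen monomials of this torus. Let $\A'$ and $\U'$ be the $R'$-spans of $\PP'\A_q$ and $\PP'\U_q$. They are algebras, since by \eqref{comp} frozen monomials quasi-commute with theta functions.

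For a puncture $P$, let $\kappa_P$ be the sum of the columns $b^k$ over all ends of arcs $k\in\Delta$ at $P$. This vector is frozen, because $B(\Delta)$ is skew-symmetric and its columns have degree zero. Put $\zeta_P=X(\kappa_P/2)$. For a curve $\gamma$, let $b^\gamma$ be the sum of the $b^k$ over all crossings of $\gamma$ with arcs $k\in\Delta$, in minimal position.

\begin{enumerate}
\item[(d)] In the quantum trace of Bonahon and Wong \cite{BW}, substitute $X(b^k/2)$ for the square root of the $k$-th shear coordinate, with the orientation convention of \cite{MQ}. This gives a homomorphism $L$ from the Kauffman bracket skein algebra of $S\setminus M$, whose parameter has square $t^{\pm1}$. It sends a small circle around $P$ to $\zeta_P+\zeta_P^{-1}$. For a curve $\gamma$, the element $L(\gamma)$ is bar-invariant and contains $X(b^\gamma/2)$ and $X(-b^\gamma/2)$. Its exponents are combinations of the columns of the arcs crossed by $\gamma$. It lies in $\PP'\vartheta(\gamma)$ and is the normalization meant in (b) \cite{MQ}.
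\end{enumerate}

We can perform this construction in any seed from Theorem \ref{FT}(3). The monomials $x^{b^k}$ of these seeds are the shear coordinates of one local system, whose framing is switched at the notched punctures \cite[Section 9]{AB}. Hence the only change in $\zeta_P$ is that it is inverted by notching at $P$. Moreover $L(\gamma)$ does not change at all. Indeed, two versions of it differ by a factor in $\PP'$, by (a). The factor is a power of $v^{1/4}$, since both versions specialize to the same trace function, and it is $1$ by bar-invariance.

A \emph{path} from $\gamma$ to a puncture is an embedded path whose interior avoids $\gamma\cup M$. Pushing $\gamma$ along such a path and across its endpoint gives a new curve.

\begin{proposition}\label{three}
Let $\gamma$ be essential. Take disjoint paths that leave $\gamma$ on opposite sides and end at different punctures $O$ and $P$. Let $\gamma_O,\gamma_P$ be the curves obtained by pushing $\gamma$ along them. For all four choices of signs,
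\begin{equation}\label{rel}
\zeta_O^{\pm1}L(\gamma_O)+[2]L(\gamma)+\zeta_P^{\pm1}L(\gamma_P)
\end{equation}
lies in the $R'$-span of the products $uFG$, where $u\in\PP'$ and $F,G$ are cluster variables.
\end{proposition}

\begin{proof}
The paths determine an annulus with core $\gamma$, bounded by an arc $3$ based at $O$ and an arc $4$ based at $P$. Triangulate it by arcs $1$ and $2$. No component of the complement is a disc, so we can triangulate the complement with its punctures forgotten. Inserting these punctures one at a time, each joined to the three corners of a triangle, gives a triangulation $\Delta$.

We write mutable parts of vectors as monomials. Number the arcs $1,2$ so that $b^1$ and $b^2$ have mutable parts $x_3x_4/x_2^2$ and $x_1^2/(x_3x_4)$. With $\beta=(b^1+b^2)/2$, we have
\[
L(\gamma)=X(-\beta)+X(b^1-\beta)+X(\beta),\qquad x_\gamma=\frac{x_1^2+x_2^2+x_3x_4}{x_1x_2}.
\]
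The curve $\gamma_O$ crosses exactly the ends at $O$ outside the annulus, and likewise for $\gamma_P$. So we may put
\[
\omega_O=b^3+\tfrac12b^{\gamma_O}=\tfrac12\kappa_O-\beta,\qquad
\omega_P=b^4+\tfrac12b^{\gamma_P}=\tfrac12\kappa_P-\beta .
\]
Both vectors have mutable part $x_2/x_1$.

Call a vector $c$ \emph{local} if its mutable part involves only $x_1,\dots,x_4$. For local $c$, equation \eqref{comp} gives $\Lambda(\omega_O,c)=dc_3$ and $\Lambda(\omega_P,c)=dc_4$. It also shows that $X(c)$ commutes with every monomial of $L(\gamma_O)$ and $L(\gamma_P)$. These two elements commute with each other, since the curves are disjoint.

Let $F$ be the quantum cluster variable of the arc $2$ notched at $O$, and $G$ that of the arc $1$ notched at $P$. By (c), $x_3h_O=x_\gamma+x_{\gamma_O}$, so
\[
\varphi\pi(X_3F)=x_1+x_2x_{\gamma_O}+(x_2^2+x_3x_4)/x_1 .
\]
This is a sum of three tagged bracelets, the last being $\varphi(x_1')$. Lemma \ref{lift} and bar-invariance give
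\[
F=X(f_0)+X(f_1)L(\gamma_O)+X(f_2)+X(f_3),\qquad f_3=f_2+b^1,
\]
where $f_0,\dots,f_3$ have mutable parts $x_1/x_3$, $x_2/x_3$, $x_2^2/(x_1x_3)$, $x_4/x_1$.

We determine the remaining differences by divisibility. Let $i,j$ be the other two sides of the triangle on the outer side of the arc $3$, named so that $b^3$ has mutable part $x_2x_j/(x_1x_i)$. Then $b^{\gamma_O}/2$ has mutable part $x_i/x_j$. The element $x_{\gamma_O}=x_3h_O-x_\gamma$ is $x_3$ times the sum of the corner terms at $O$ outside the annulus. So it is $x_i/x_j+x_j/x_i$ plus terms of positive degree in $x_3$. By (a) and (d), the exponents of $F$ of degree $-1$ in $X_3$ are therefore
\[
f_0,\qquad f_1-\tfrac12b^{\gamma_O},\qquad f_1+\tfrac12b^{\gamma_O},\qquad f_2 .
\]
By Lemma \ref{div}, each of them differs from another one by a multiple of $b^3$. Their mutable parts are $x_3^{-1}$ times
\[
x_1,\qquad x_2x_j/x_i,\qquad x_2x_i/x_j,\qquad x_2^2/x_1 .
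\]
The only possibility is that the second exceeds the first by $b^3$, and the fourth exceeds the third by $b^3$. Hence $f_1=f_0+\omega_O$ and $f_2=f_1+\omega_O$.

The same argument applies to $\varphi\pi(X_4G)=(x_3x_4+x_1^2)/x_2+x_1x_{\gamma_P}+x_2$. It gives
\begin{gather*}
G=X(g_0)+X(g_1)+X(g_2)L(\gamma_P)+X(g_3),\\
g_1=g_0+b^2,\qquad g_2=g_1+\omega_P,\qquad g_3=g_2+\omega_P,
\end{gather*}
with mutable parts $x_3/x_2$, $x_1^2/(x_2x_4)$, $x_1/x_4$, $x_2/x_4$.

All eight vectors are local. Put $\lambda=\Lambda(f_0,g_0)$. The differences found above give
\[
\Big(\frac{\Lambda(f_r,g_s)-\lambda}{d}\Big)_{0\le r,s\le3}=
\begin{pmatrix}0&0&0&0\\1&0&0&0\\2&0&0&0\\2&2&1&0\end{pmatrix}.
\]
Therefore
\begin{align*}
\frac{v^{-\lambda}FG-v^{\lambda}GF}{t-t^{-1}}
&=X(f_1+g_0)L(\gamma_O)+X(f_3+g_2)L(\gamma_P)\\
&\quad+[2]\big(X(f_2+g_0)+X(f_3+g_0)+X(f_3+g_1)\big)\\
&=X(c)\big(\zeta_O^{-1}L(\gamma_O)+[2]L(\gamma)+\zeta_PL(\gamma_P)\big),
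\end{align*}
where $c=f_1+g_0+\kappa_O/2$ is frozen. This settles one choice of signs. For the others, run the argument in the seeds obtained from $\Delta$ by notching at $O$, at $P$, or at both.
\end{proof}

Extend the $\ZZ^M$-grading to $\U'$ by giving the frozen variables degree zero. By \eqref{comp}, an element $Y$ of degree $\mu$ satisfies $\zeta_P^2Y=t^{2\mu_P}Y\zeta_P^2$. Each $L(\gamma)$ has degree zero, and no cluster variable does. Let $I$ be the two-sided ideal of $\U'$ generated by the homogeneous elements of nonzero degree. Then the elements \eqref{rel} lie in $\A'\cap I$.

\begin{lemma}\label{ideal}
We have $(\zeta_P^2-1)L(\gamma)\in\A'\cap I$ for every essential curve $\gamma$ and every puncture $P$. Moreover, $I\subseteq\A'$.
\end{lemma}

\begin{proof}
Choose disjoint paths from $\gamma$ to $P$ and to another puncture $O$. Suppose first that they leave on the same side. Then $\gamma$ plays the role of $\gamma_P$ in Proposition \ref{three} for the curve obtained by pushing $\gamma$ across $P$. Subtracting two of the elements \eqref{rel} proves the first claim. If the paths leave on opposite sides, then the previous case applies to both $\gamma_O$ and $\gamma_P$. The claim for $\gamma$ follows from \eqref{rel}, as $[2]$ is a unit of $R'$.

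By (b) and Lemma \ref{disc}, $\U'$ is generated by the products of the $L(\gamma)$ with $\gamma$ essential, both as a left and as a right $\A'$-module. Let $Y\in\U'$ have degree $\mu$ with $\mu_P\ne0$, and put $z=\zeta_P^2$. As $z$ commutes with every $L(\gamma)$, for large $N$ the algebra $\A'$ contains
\[
(z-1)^NY\qquad\text{and}\qquad Y(z-1)^N=(t^{-2\mu_P}z-1)^NY .
\]
The shifted polynomials $(z-1)^N$ and $(t^{-2\mu_P}z-1)^N$ generate the unit ideal of $R'[z]$. Hence $Y\in\A'$. Finally, the degree zero part of $I$ is spanned by products of two homogeneous elements of nonzero degree, so it also lies in $\A'$.
\end{proof}

It remains to show that essential curves vanish in $W=\U'/I$. In $W$ the $\zeta_P$ are central, $\zeta_P^2L(\gamma)=L(\gamma)$ for essential $\gamma$, and \eqref{rel} is zero. We split $L(\gamma)$ into two summands, in the spirit of the description of the skein algebra of the torus in \cite{FG}. A \emph{co-orientation} of $\gamma$ is a choice of positive side, and $\bar\gamma$ denotes the opposite choice.

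\begin{lemma}\label{split}
There are elements $a(\gamma)\in W$, for co-oriented essential curves $\gamma$, with the following properties.
\begin{enumerate}
\item $L(\gamma)=a(\gamma)+a(\bar\gamma)$, and $\zeta_P^2a(\gamma)=a(\gamma)$ for all $P$.
\item Pushing $\gamma$ across $P$ towards its positive side multiplies $a(\gamma)$ by $-t\zeta_P$ and $a(\bar\gamma)$ by $-t^{-1}\zeta_P$.
\item If $\gamma$ and $\delta$ are disjoint, then $a(\gamma)$ and $a(\delta)$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a path from $\gamma$ to $P$, and let $\gamma_\xi$ be the pushed curve. Define
\[
\nu(\xi)=\begin{cases}
\zeta_PL(\gamma_\xi)&\text{if $\xi$ leaves on the positive side,}\\
-[2]L(\gamma)-\zeta_PL(\gamma_\xi)&\text{otherwise.}
\end{cases}
\]
We claim that $\nu(\xi)=\nu(\xi')$ for any two paths $\xi,\xi'$.

First let them be disjoint, with endpoints $P\ne O$. If they leave on opposite sides, the claim is the vanishing of \eqref{rel}. Otherwise let $\gamma''$ be obtained by pushing along both. Applying \eqref{rel} to $\gamma_\xi$ and to $\gamma_{\xi'}$ gives
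\[
-[2]\zeta_PL(\gamma_\xi)=L(\gamma)+\zeta_O\zeta_PL(\gamma'')=-[2]\zeta_OL(\gamma_{\xi'}),
\]
which proves the claim in this case.

Next let them meet only at a common endpoint $P$. Every component of the complement of $\gamma\cup\xi\cup\xi'$ is adjacent to $\gamma$. So there is a path to another puncture that is disjoint from both, and the first case applies.

Finally, suppose that they cross. Follow $\xi$ up to the crossing that comes last along $\xi'$, and then follow $\xi'$. After a small displacement, this path does not cross $\xi$ and crosses $\xi'$ fewer times than $\xi$ does. The claim follows by induction.

Write $\nu(\gamma)$ for the common value, and set
\[
a(\gamma)=\frac{\nu(\gamma)+t^{-1}L(\gamma)}{t^{-1}-t}.
\]
Since $\nu(\gamma)+\nu(\bar\gamma)=-[2]L(\gamma)$, we get (1). For the pushed curve $\gamma'$ in (2), we have $L(\gamma')=\zeta_P\nu(\gamma)$ and $\nu(\gamma')=-[2]L(\gamma')-\zeta_PL(\gamma)$. This gives $a(\gamma')=-t\zeta_Pa(\gamma)$, and the reverse push gives the second formula.

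By (2), an isotopy of $S$ changes the elements $a(\gamma)$ only by central units. To prove (3), we may thus assume that one puncture is close to $\gamma$ and another is close to $\delta$. Then $a(\gamma)$ and $a(\delta)$ are combinations of curves lying in disjoint annuli, so they commute.
\end{proof}

\begin{lemma}\label{pants}
Let $\Pi\subset S$ be a pair of pants, possibly containing punctures, whose boundary curves $\gamma_1,\gamma_2,\gamma_3$ are essential and co-oriented inwards. Put $a_i=a(\gamma_i)$, $\bar a_i=a(\bar\gamma_i)$ and $c_\Pi=-t^{-1}\prod_{P\in\Pi}(-t^{-1}\zeta_P)$. Then
\[
a_1a_2=c_\Pi\bar a_3,\qquad \bar a_1\bar a_2=c_\Pi^{-1}a_3 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{split}(2), the truth of these identities is unchanged when a boundary curve crosses a puncture. So we may assume that $\Pi$ contains exactly one puncture $P$, and that a second puncture $O$ lies just outside $\gamma_3$. Then $c_\Pi=t^{-2}\zeta_P$.

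Any curve $\gamma_i'$ obtained by pushing $\gamma_i$ across $P$ inside $\Pi$ satisfies $L(\gamma_i')=-\zeta_P(ta_i+t^{-1}\bar a_i)$. Choose $\gamma_1'$ and $\gamma_2'$ to cross twice, and resolve the crossings. Two of the resolutions are curves of the form $\gamma_3'$, with coefficients $t$ and $t^{-1}$. The other two have coefficient $1$: they are $\gamma_1\cup\gamma_2$, and the union of $\gamma_3$ with a small circle around $P$. Thus, in $W$,
\[
L(\gamma_1')L(\gamma_2')=[2]L(\gamma_3')+L(\gamma_1)L(\gamma_2)+2\zeta_PL(\gamma_3).
\]
Substituting and dividing by $t-t^{-1}$, we obtain
\[
t\,(a_1a_2-c_\Pi\bar a_3)=t^{-1}(\bar a_1\bar a_2-c_\Pi^{-1}a_3).
\]

Now push $\gamma_3$ outwards across $O$, and then push $\gamma_1$ inwards across $O$. The new pair of pants again contains only $P$, so the same equation holds for it. Its left side has been multiplied by $-t\zeta_O$ and its right side by $-t^{-1}\zeta_O$. Hence both sides are zero.
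\end{proof}

We can now compare $\A_q$ with its upper bound.

\begin{theorem}\label{upper}
Let $(\Lambda,\widetilde B)$ be of type $(S,M)$, where $S$ is closed with at least two punctures, and let all frozen variables be inverted.
\begin{enumerate}
\item The algebras $\A_q$ and $\U_q$ become equal after inverting $q^k-1$ for all $k\ge1$. In particular, they are equal over $K(q^{1/2})$.
\item Over $R$, the following are equivalent: $\A_q=\U_q$; $\eta$ is an isomorphism; $S$ is a sphere.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We show that $L(\gamma)=0$ in $W$ for every essential curve $\gamma$. There is no such curve if $g=0$.

If $g=1$, sweep $\gamma$ twice around the torus towards its positive side. It crosses every puncture twice and returns to its position. So $a(\gamma)=t^{2p}a(\gamma)$, and $a(\gamma)=0$ for both co-orientations.

If $g\ge2$, extend $\gamma$ to a decomposition of $S$ into $2g-2$ pairs of pants by $3g-3$ curves. The elements $a(\delta)$ of these curves commute. For each pair of pants, Lemma \ref{pants} gives
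\[
a_1a_2a_3=c_\Pi\,a_i\bar a_i\qquad(i=1,2,3).
\]
As $S$ is connected, $e=a(\delta)a(\bar\delta)$ is the same for all the curves $\delta$. Furthermore,
\[
a_1e=c_\Pi^{-1}(a_1a_2)(a_1a_3)=c_\Pi\bar a_3\bar a_2=a_1 .
\]
So $a(\delta)e=a(\delta)$ for every co-oriented curve $\delta$ of the decomposition, and $e^2=e$. Multiply the equations $a_1a_2a_3=c_\Pi e$ over all pairs of pants. Each curve occurs once with each co-orientation, so $e=(\prod_\Pi c_\Pi)e$. Using this twice gives $e=t^{-2(2g-2+p)}e$. Hence $e=0$, and so $a(\gamma)=a(\bar\gamma)=0$.

Thus $L(\gamma)\in I\subseteq\A'$ for all essential $\gamma$. With Lemma \ref{disc} and (b), this gives $\A'=\U'$. Taking the parts with integral exponents, we get $R'\otimes_R\A_q=R'\otimes_R\U_q$. The ring $R'$ is free over the localization of $R$ at the elements $q^k-1$, so (1) follows.

(2) On a sphere every curve bounds a disc, so $\A_q=\U_q$ by Lemma \ref{disc} and (b). The equality $\A_q=\U_q$ implies that $\eta$ is an isomorphism \cite[Section 3]{GLS}. If $S$ is not a sphere, then $\eta$ is not injective by Theorem \ref{main}.
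\end{proof}

\begin{remark}
The algebra $\U$ is closed under the Poisson bracket, so Theorem \ref{main} gives $\A\ne\U$ in positive genus. Over $K(q^{1/2})$, the equality of a quantum cluster algebra with its upper bound therefore does not imply the classical equality. Geiss, Leclerc and Schr\"oer \cite[Section 5]{GLS} ask whether the two equalities are equivalent over $R$. Our examples do not decide that question, since both equalities fail for them over $R$.
\end{remark}

\end{document}
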